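\documentclass[oneside,a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}

\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\sd}{sd}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}

\title[Self-intersections of the Lorentz process]
{Self-intersections of the Lorentz process:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lorentz process, Sinai billiard, self-intersections, Gram determinant}

\begin{document}

\begin{abstract}
We give a short proof of P\`ene's theorems on the mean, the variance and the
almost sure growth of the number of self-intersections of a planar periodic
Lorentz process with finite horizon. The mean and the variance, with their
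exact constants, come from one Gaussian integral. No local limit theorem is
assumed.
\end{abstract}
\maketitle

\section*{Introduction}

Let $O_1,\dots,O_I$ be bounded convex open subsets of $\RR^2$ whose boundaries
are $C^3$ and have nowhere vanishing curvature. Their translates $O_i+\ell$,
$\ell\in\ZZ^2$, are the obstacles. They are assumed to have disjoint closures,
and $Q$ denotes the complement of their union. The {\bf Lorentz process} is the
motion of a point that travels in $Q$ at speed one and is specularly reflected
by $\partial Q$. Throughout, {\bf the horizon is finite}: no line avoids
$\partial Q$. Observing the collisions modulo $\ZZ^2$ gives the
{\bf Sinai billiard} $(\bar M,\bar\mu,\bar T)$, which is ergodic
\cite{Sinai70}. We write $\bar\tau$ for the mean free path. The label
$S_n\in\ZZ^2$ of the obstacle reached after $n$ flights satisfies a central
limit theorem, with a positive definite covariance matrix $\Sigma^2$.

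There are two natural {\bf numbers of self-intersections}. In discrete time,
$V_n$ counts the pairs $(j,j')\in\{0,\dots,n-1\}^2$ for which the $j$th and
$j'$th free flights, seen as closed segments, meet. In continuous time,
$\mathcal V_t$ counts the ordered pairs of distinct times in $[0,t]$ at which
the particle occupies the same point of the plane.

For planar random walks, the analogous quantity was estimated by Bolthausen
\cite{Bol}, and the asymptotics of its variance were found by Deligiannidis and
Utev \cite{DU}; see also \cite{Chen}. For the Lorentz process, P\`ene first
counted repeated visits to an obstacle \cite{FP09,FP13a}. She then treated true
crossings in \cite{FP13b}, where the four statements below are proved.
Phalempin \cite{Pha} has since studied $\ZZ$-periodic tables. Set
$$
c:=\frac{2\bar\tau}{\pi\sqrt{\det\Sigma^2}\,\sum_i|\partial O_i|},\qquad
J:=\int_{[0,1]^3}\frac{(1-u-v-w)_+}{uv+uw+vw}\,du\,dv\,dw .
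$$

\begin{thm}\label{mean}
As $n\to\infty$, $\EE_{\bar\mu}[V_n]=cn\log n+O(n)$.
\end{thm}

\begin{thm}\label{flow}
If the initial position and velocity are uniform on $(Q\cap[0,1]^2)\times S^1$,
then the expectation of $\mathcal V_t$ is $(c/\bar\tau)\,t\log t+O(t)$ as
$t\to\infty$.
\end{thm}

\begin{thm}\label{variance}
As $n\to\infty$,
$\displaystyle\var_{\bar\mu}(V_n)\sim c^2\Big(1+2J-\frac{\pi^2}6\Big)n^2$.
\end{thm}

\begin{coro}\label{as}
We have $V_n/(n\log n)\to c$ almost surely for $\bar\mu$, and
$\mathcal V_t/(t\log t)\to c/\bar\tau$ Lebesgue almost everywhere on
$Q\times S^1$.
\end{coro}

The extensions to other initial laws given in \cite{FP13b} are contained in
Corollary~\ref{density}.

The difficult statement is Theorem~\ref{variance}. A crossing is indexed by an
interval of time, so the variance is a sum over pairs of intervals. In
\cite{FP13b}, disjoint, interlaced and nested pairs are estimated separately.
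The first kind requires a decorrelation estimate. For the other two, local limit
theorems are applied several times in succession, and each combination of their
remainders has to be summed. Nested pairs also require a sharper local limit
theorem, and they involve a cancellation between two sums of order $n^2\log n$.

We replace all this by Proposition~\ref{key}. It says that the crossings indexed
by two intervals $A,B$ with distant endpoints occur together with probability
close to
$$
\frac{c^2/4}{|A|\,|B|-|A\cap B|^2},
$$
whatever the relative position of $A$ and $B$. The \emph{relative} error is a
negative power of $n$, so it is harmless in a sum of order $n^2\log n$. The
cancellation is then a subtraction of two explicit fractions. Crude bounds
dispose of the pairs with nearby endpoints, and the same proposition for a
single interval gives the mean.

Several ingredients are borrowed. The determinant above is familiar from the
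second moment of Brownian intersection local times (see \cite{Chen}), and
Fourier inversion is the usual tool for random walks \cite{DU}. Opening short
gaps in a characteristic function is Bernstein's blocking method, which
Gou\"ezel \cite{Gou} used with transfer operators. From \cite{FP13b} we keep the
idea of discretizing the flights, the flux computation \eqref{flux}, the change
of initial law by the Cauchy--Schwarz inequality, and the deduction of
Corollary~\ref{as}. All these steps are proved below.

Section~\ref{billiard} lists the classical facts on billiards that we use; they
also underlie \cite{FP13b}. Section~\ref{secmean} contains
Proposition~\ref{key} and the proof of Theorem~\ref{mean}. The variance is
computed in Section~\ref{secvar}. Theorem~\ref{flow} and Corollary~\ref{as}
follow in Sections~\ref{secflow} and~\ref{secas}.

\section{The billiard system and its transfer operators}\label{billiard}

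The letters $C$ and $b$ denote positive constants that depend only on $Q$ and
may change from line to line. For $\theta\in\RR^2$, $|\theta|$ is the Euclidean
norm and $|\theta|_*$ is the distance from $\theta$ to $2\pi\ZZ^2$.
Unless another measure is indicated, expectations, covariances and the standard
deviation $\sd$ refer to $\bar\mu$.

\subsection{Billiard map}
The set $\bar M$ consists of the outgoing unit vectors $x$ whose base point
$q(x)$ lies on $\bigcup_i\partial O_i$. If $dq$ is arc length and $\varphi$ is
the angle with the normal, then
$d\bar\mu=\cos\varphi\,dq\,d\varphi/(2\sum_i|\partial O_i|)$.
The flight issued from $x$ is the segment
$$
\sigma(x):=[\,q(x),\,q(\bar Tx)+\Psi(x)\,],
$$
where $\Psi(x)\in\ZZ^2$ is the label of the next obstacle. Its length $\tau(x)$
is bounded away from $0$ and $\infty$, and $\bar\tau=\EE[\tau]$. We have
$S_j=\sum_{t=0}^{j-1}\Psi\circ\bar T^t$, and the $j$th flight is
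$\sigma\circ\bar T^j+S_j$.

Let $R_0$ be the set of vectors tangent to an obstacle, and let $\xi_k^{k'}$ be
the family of connected components of
$\bar M\setminus\bigcup_{j=k}^{k'}\bar T^{-j}R_0$. A function has
{\bf depth $k$} if it is constant on each element of $\xi_{-k}^k$; a set has
depth $k$ if its indicator does. The function $\Psi$ is constant on the elements
of $\xi_0^1$, and the elements of $\xi_{-k}^k$ have diameter at most $Ce^{-bk}$
\cite[Lemma A.1]{PS}. Hence:
\begin{itemize}
\item[(F1)] On each element of $\xi_{-k}^k$, the endpoints of $\sigma$ vary by
at most $Ce^{-bk}$.
\end{itemize}

\subsection{Transfer operators}
Young \cite{Young98} constructed a probability preserving system
$(\hat M,\hat\mu,\hat T)$, a common extension of this system and of the
billiard, with respective factor maps $\hat\pi$ and $\tilde\pi$, and a Banach
space $\mathcal B\ni\one$ continuously embedded in $L^1(\hat\mu)$. They can be
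chosen with the following two properties.
\begin{itemize}
\item[(F2)] If $g$ is bounded and constant on the elements of $\xi_0^k$, then
$g\circ\tilde\pi=\hat g\circ\hat\pi$ for a function $\hat g$ on $\hat M$.
Multiplication by $\hat g$ has norm at most $Ce^{Ck}\|g\|_\infty$ on
$\mathcal B$.
\item[(F3)] Let $P$ be the transfer operator of $\hat T$, and set
$P_\theta h:=P(e^{\ii\langle\theta,\hat\Psi\rangle}h)$ and
$\Pi h:=\EE_{\hat\mu}[h]\one$. These operators are bounded on $\mathcal B$.
In operator norm, uniformly for $\theta$ in a neighbourhood of $0$, we have
$P_\theta^m=\lambda_\theta^m\Pi_\theta+O(e^{-bm})$, where
$$
\Pi_\theta=\Pi+O(|\theta|),\qquad
\lambda_\theta=e^{-\frac12\langle\Sigma^2\theta,\theta\rangle}+O(|\theta|^3).
$$
Uniformly on the rest of $[-\pi,\pi]^2$, we have $P_\theta^m=O(e^{-bm})$.
\end{itemize}
Property (F2) comes from the definition of Young's norm (see also
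\cite[Lemma 10]{FP09}). Property (F3) is the spectral description due to Sz\'asz
and Varj\'u \cite{SzV}; see \cite[Proposition 4.1]{FP19} for this form.
It gives
\begin{equation}\label{norms}
\|P_\theta^m\|\le Ce^{-bm|\theta|_*^2},\qquad \|P^m-\Pi\|\le Ce^{-bm}.
\end{equation}
Since $(|\theta|+m|\theta|^3)e^{-bm|\theta|^2}\le Cm^{-1/2}$, it also gives,
uniformly for $\theta$ near $0$,
\begin{equation}\label{clt}
\EE_{\hat\mu}[P_\theta^m\one]
=e^{-\frac m2\langle\Sigma^2\theta,\theta\rangle}+O(m^{-1/2}).
\end{equation}

For functions $g_t$ as in (F2), vectors $\omega_t\in\RR^2$ and integers
$a\le a'$ of any sign, stationarity and the definition of $P$ yield
\begin{equation}\label{product}
\EE\Big[\prod_{t=a}^{a'}
 \big(g_t\,e^{\ii\langle\omega_t,\Psi\rangle}\big)\circ\bar T^t\Big]
=\EE_{\hat\mu}\big[P_{\omega_{a'}}\hat g_{a'}\cdots
 P_{\omega_a}\hat g_a\one\big],
\end{equation}
where $\hat g_t$ acts by multiplication. If $g$ has depth $k$, then
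$g\circ\bar T^k$ is constant on the elements of $\xi_0^{2k}$. A factor
$g\circ\bar T^t$ therefore enters \eqref{product} as a multiplier of norm at
most $Ce^{Ck}\|g\|_\infty$, placed at time $t-k$.

We record two consequences of \eqref{norms} and \eqref{product}. Let
$g_1,\dots,g_4$ have depth $k$ and be bounded by $1$. First, for $m\ge0$,
\begin{equation}\label{mixing}
|\cov(g_1,g_2\circ\bar T^m)|\le Ce^{Ck-bm}.
\end{equation}
Second, for a finitely supported sequence $\omega=(\omega_t)_{t\in\ZZ}$, put
$Z(\omega):=\sum_t\langle\omega_t,\Psi\circ\bar T^t\rangle$. If $\omega$ has at
most four jumps, then for any integers $t_1,\dots,t_4$,
\begin{equation}\label{decay}
\Big|\EE\Big[e^{\ii Z(\omega)}\prod_{s=1}^4g_s\circ\bar T^{t_s}\Big]\Big|
\le Ce^{Ck}\exp\Big(-b\sum_t|\omega_t|_*^2\Big).
\end{equation}
Indeed, the operator in \eqref{product} is then a product of a bounded number
of multipliers and of powers $P_\theta^m$.

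\section{Proof of Theorem \ref{mean}}\label{secmean}

Let $E_r$ be the event that flights number $0$ and $r$ meet, so that
\begin{equation}\label{Vn}
V_n=n+2\sum_{r=1}^{n-1}\ \sum_{j=0}^{n-r-1}\one_{E_r}\circ\bar T^j .
\end{equation}
Let $K_\ell(x,y)$ be $1$ if $\sigma(x)$ meets $\sigma(y)+\ell$, and $0$
otherwise. Then $\one_{E_r}(x)=K_{S_r(x)}(x,\bar T^rx)$. Moreover,
\begin{equation}\label{flux}
\kappa:=\sum_{\ell\in\ZZ^2}\iint K_\ell\,d\bar\mu\,d\bar\mu
=\frac{2\bar\tau}{\sum_i|\partial O_i|}.
\end{equation}
To see this, fix $x$. Up to null sets, the flights $\sigma(y)+\ell$ that meet
$\sigma(x)$ correspond bijectively to the oriented lines that meet $\sigma(x)$.
The invariant measure on oriented lines has the expression
$|\cos\varphi|\,dq\,d\varphi$ along any curve. Computing it along $\sigma(x)$
gives $4\tau(x)$, and \eqref{flux} follows. Thus $c/2=\beta\kappa$, where
$\beta:=1/(2\pi\sqrt{\det\Sigma^2})$.

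We replace $K_\ell$ by a kernel whose precision depends on $r$.

\begin{lem}\label{approx}
There is a finite set $\Lambda\subset\ZZ^2$ with the following property. For
each $r\ge1$, there are a partition of $\bar M$ (modulo null sets) into
$O(r^{24})$ sets of depth $O(\log(r+1))$, and functions
$K^r_\ell:\bar M^2\to\{0,1\}$, $\ell\in\Lambda$, constant on each product of two
of these sets, such that
$$
\sum_{\ell\in\Lambda}\iint K_\ell^r\,d\bar\mu\,d\bar\mu=\kappa+O(r^{-3})
\qquad\text{and}\qquad
\bar\mu(f_r\ne\one_{E_r})=O(r^{-3}),
$$
where $f_r(x):=\sum_{\ell\in\Lambda}K^r_\ell(x,\bar T^rx)\one_{\{S_r(x)=\ell\}}$.
\end{lem}

By an {\bf interval} we mean a set $A=[j,j')$ with integer endpoints
$0\le j<j'$. We put $|A|:=j'-j$, $S_A:=S_{j'}-S_j$ and
$X_A:=f_{|A|}\circ\bar T^j$.

\begin{prop}\label{key}
Let $d\in\{1,2\}$. Uniformly over the intervals $A_1,\dots,A_d\subset[0,n]$
whose $2d$ endpoints are at mutual distances at least $n^{1/4}$,
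$$
\EE\Big[\prod_{p=1}^dX_{A_p}\Big]=\frac{(c/2)^d+O(n^{-1/9})}{\Delta},
\qquad\text{where }\ \Delta:=\det\big(|A_p\cap A_{p'}|\big)_{1\le p,p'\le d}.
$$
\end{prop}

\begin{proof}[Proof of Theorem \ref{mean}]
Apply Proposition~\ref{key} with $d=1$, $n=r$ and $A_1=[0,r)$. It gives
\begin{equation}\label{Efr}
\EE[f_r]=\frac c{2r}+O(r^{-10/9}).
\end{equation}
By Lemma~\ref{approx}, the same estimate holds for $\bar\mu(E_r)$. By
\eqref{Vn}, we get
$\EE[V_n]=c\sum_{r<n}(n-r)/r+O(n)=cn\log n+O(n)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{approx}]
Let $\varepsilon:=r^{-6}$. By (F1), there is $k=O(\log(r+1))$ such that the
endpoints of $\sigma$ vary by at most $\varepsilon/2$ on each element of
$\xi_{-k}^k$. In each element, choose one flight and round its endpoints to the
grid $\frac\varepsilon2\ZZ^2$. This defines a segment-valued function
$\sigma_r$ of depth $k$. It takes $O(\varepsilon^{-4})$ values, and its
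endpoints are within $\varepsilon$ of those of $\sigma$. We partition $\bar M$
into the level sets of $\sigma_r$, and define $K^r_\ell$ like $K_\ell$, with
$\sigma_r$ in place of $\sigma$. Both kernels vanish for $\ell$ outside a finite
set $\Lambda$ independent of $r$.

Let $N_r$ be the set of $(x,y)$ such that, for some $\ell\in\Lambda$, an
endpoint of one of the segments $\sigma_r(x)$ and $\sigma_r(y)+\ell$ is within
$2\varepsilon$ of the other segment. Outside $N_r$ we have $K^r_\ell=K_\ell$ for
all $\ell$. Indeed, move the four endpoints linearly from their rounded
positions to their true ones. During this motion no endpoint touches the other
segment. At each moment the segments are thus either disjoint or crossing
transversally at interior points, and both conditions are open.

It remains to show that $N_r$ has probability $O(r^{-3})$, both for
$\bar\mu\otimes\bar\mu$ and for the law of $(x,\bar T^rx)$. If $(x,y)\in N_r$,
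then an endpoint of one of the true flights $\sigma(x)$ and $\sigma(y)+\ell$ is
within $4\varepsilon$ of the other flight. Modulo $\ZZ^2$, each endpoint of a
flight is uniformly distributed on $\bigcup_i\partial O_i$. As the curvature is
bounded below, the part of $\partial O_i$ within $4\varepsilon$ of a line has
length $O(\sqrt\varepsilon)$, uniformly in the line. By Fubini's theorem,
$(\bar\mu\otimes\bar\mu)(N_r)=O(\sqrt\varepsilon)=O(r^{-3})$.
Finally, $N_r$ is a disjoint union of $O(r^{48})$ products of sets of depth $k$.
So \eqref{mixing} gives
$$
\bar\mu\{x:(x,\bar T^rx)\in N_r\}
\le(\bar\mu\otimes\bar\mu)(N_r)+Cr^{48}e^{Ck-br}=O(r^{-3}).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
We may assume that $n$ is large. Write $A_p=[j_p,j_p')$, and let
$t_1<\dots<t_{2d}$ be the endpoints. The number $\Delta$ is the Gram determinant
of the linearly independent functions $\one_{A_p}$, so $0<\Delta\le n^d$.
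Fix $\ell_1,\dots,\ell_d\in\Lambda$ and set
$$
G(x):=\prod_pK^{|A_p|}_{\ell_p}(\bar T^{j_p}x,\bar T^{j'_p}x),\qquad
\bar G:=\prod_p\iint K^{|A_p|}_{\ell_p}\,d\bar\mu\,d\bar\mu .
$$
By Lemma~\ref{approx}, the sum of $\bar G$ over $\Lambda^d$ is
$\kappa^d+O(n^{-3/4})$. It is therefore enough to prove that
\begin{equation}\label{goal}
\EE\Big[G\prod_p\one_{\{S_{A_p}=\ell_p\}}\Big]
=\frac{\beta^d\bar G+O(n^{-1/9})}{\Delta}.
\end{equation}
We use only two properties of $G$. It takes its values in $\{0,1\}$. It is also
a sum of at most $n^C$ \emph{monomials} $\prod_{s=1}^{2d}g_s\circ\bar T^{t_s}$,
where the $g_s$ are indicators of depth $k=O(\log n)$, and the corresponding
products $\prod_s\EE[g_s]$ add up to $\bar G$.

To $\theta=(\theta_1,\dots,\theta_d)\in(\RR^2)^d$ we associate the step function
$\omega_t:=\sum_p\theta_p\one_{A_p}(t)$, so that
$Z(\omega)=\sum_p\langle\theta_p,S_{A_p}\rangle$. By Fourier inversion, the left
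side of \eqref{goal} equals
\begin{equation}\label{fourier}
\frac1{(2\pi)^{2d}}\int_{[-\pi,\pi]^{2d}}
e^{-\ii\sum_p\langle\theta_p,\ell_p\rangle}\,
\EE\big[Ge^{\ii Z(\omega)}\big]\,d\theta .
\end{equation}
We split this integral along the ellipsoid
$U:=\{\theta:\sum_t|\omega_t|^2\le\log^2n\}$. Since
$\sum_t|\omega_t|^2=\sum_{p,p'}|A_p\cap A_{p'}|\langle\theta_p,\theta_{p'}\rangle$,
the set $U$ is the image of a ball of radius $\log n$ under a linear map of
determinant $1/\Delta$. Each value of $\omega$ is taken at least $n^{1/4}$
times, and each $\theta_p$ is a jump of $\omega$. Hence, on $U$,
\begin{equation}\label{small}
|\omega_t|\le\eta\quad\text{and}\quad|\theta_p|\le2\eta,
\qquad\text{where }\eta:=n^{-1/8}\log n .
\end{equation}
In particular, $U\subset[-\pi,\pi]^{2d}$.

\begin{itemize}
\item \underline{Outside $U$}.
Suppose that $\theta\in[-\pi,\pi]^{2d}$ and $\sum_t|\omega_t|_*^2\le\log^2n$.
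The argument for \eqref{small} gives $|\theta_p|=|\theta_p|_*\le2\eta$. Then
$|\omega_t|_*=|\omega_t|$ for all $t$, so $\theta\in U$. On
$[-\pi,\pi]^{2d}\setminus U$ we therefore have $\sum_t|\omega_t|_*^2>\log^2n$.
Applying \eqref{decay} to each monomial, we bound this part of \eqref{fourier}
by $n^Ce^{-b\log^2n}=O(n^{-1}/\Delta)$.

\item \underline{Inside $U$}.
Let $L:=\lceil\log^2n\rceil$. Let $\omega'$ be equal to $0$ on the windows
$[t_s-L,t_s+L)$, and to $\omega$ elsewhere. Since $G$ and $\Psi$ are bounded,
\eqref{small} gives
$$
\EE\big[Ge^{\ii Z(\omega)}\big]=\EE\big[Ge^{\ii Z(\omega')}\big]+O(L\eta).
$$
Only now do we expand $G$ into monomials and apply \eqref{product}. The window
around $t_s$ contributes the operator
$$
P^{L+k}\,\widehat{g_s\circ\bar T^k}\,P^{L-k}=\EE[g_s]\,\Pi+O(n^Ce^{-bL}),
$$
by (F2) and \eqref{norms}. The stretch between this window and the next
contributes $P_{\omega_{t_s}}^{m_s}$, where
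$m_s:=t_{s+1}-t_s-2L\ge n^{1/4}/2$; its norm is at most $C$. Since
$\Pi=\EE_{\hat\mu}[\cdot]\one$, summing over the monomials yields
$$
\EE\big[Ge^{\ii Z(\omega')}\big]
=\bar G\prod_{s=1}^{2d-1}\EE_{\hat\mu}\big[P_{\omega_{t_s}}^{m_s}\one\big]
+O(n^Ce^{-bL}).
$$
By \eqref{clt}, the product is
$\exp(-\frac12\sum_t\langle\Sigma^2\omega'_t,\omega'_t\rangle)+O(n^{-1/8})$.
Replacing $\omega'$ by $\omega$ in this expression costs $O(L\eta^2)$. Also
$e^{-\ii\sum_p\langle\theta_p,\ell_p\rangle}=1+O(\eta)$. So, on $U$, the
integrand of \eqref{fourier} equals
$$
\bar G\,\exp\Big(-\frac12\sum_{p,p'}|A_p\cap A_{p'}|\,
\langle\Sigma^2\theta_p,\theta_{p'}\rangle\Big)+O(L\eta).
$$
\end{itemize}
The integral of the error over $U$ is
$O(L\eta(\log n)^{2d}/\Delta)=O(n^{-1/9}/\Delta)$. The quadratic form in the
exponential has determinant $\Delta^2(\det\Sigma^2)^d$, so the integral of the
exponential over $\RR^{2d}$ is $(2\pi)^{2d}\beta^d/\Delta$. The complement of
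$U$ accounts for $O(e^{-b\log^2n}/\Delta)$ of it. This proves \eqref{goal}.
\end{proof}

\section{The variance of $V_n$}\label{secvar}

\begin{proof}[Proof of Theorem \ref{variance}]
Let $R:=n^{1/4}$, and let $W_n$ be the sum of the $X_A$ over the intervals
$A\subset[0,n-1]$ with $|A|\ge R$. We call a pair of such intervals
\emph{separated} if its four endpoints are at mutual distances at least $R$.

\begin{itemize}
\item \underline{Reduction to $W_n$}.
Put $D_r:=\one_{E_r}-f_r$. For fixed $r$, the quantity
$\frac1n\sd(\sum_{0\le j<n-r}D_r\circ\bar T^j)$ tends to $0$ by the mean ergodic
theorem. It is at most $\|D_r\|_2=O(r^{-3/2})$, which is summable. By dominated
convergence,
$$
\sum_{r<n}\sd\Big(\sum_{0\le j<n-r}D_r\circ\bar T^j\Big)=o(n).
$$
Next, $f_r$ is an indicator of depth $O(r)$. By \eqref{mixing},
$|\cov(f_r,f_r\circ\bar T^m)|\le\min(1,Ce^{Cr-bm})$, and the sum of these bounds
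over $m\ge0$ is $O(r)$. Hence
$$
\sum_{r<R}\sd\Big(\sum_{0\le j<n-r}f_r\circ\bar T^j\Big)
\le C\sum_{r<R}\sqrt{nr}=O(n^{7/8}).
$$
In view of \eqref{Vn}, these two estimates give $\sd(V_n-2W_n)=o(n)$.
It remains to evaluate $\var(W_n)=\sum_{A,B}\cov(X_A,X_B)$.

\item \underline{Pairs that are not separated}.
Let $|A|=r\ge|B|=s$. We have $X_AX_B\le\one_{\{S_A\in\Lambda,\,S_B\in\Lambda\}}$.
By Fourier inversion and \eqref{decay}, applied with constant functions,
$\EE[X_AX_B]$ is at most
$$
C\int_{[-\pi,\pi]^4}
e^{-b\left(|A\setminus B|\,|\theta_1|_*^2+|A\cap B|\,|\theta_1+\theta_2|_*^2
 +|B\setminus A|\,|\theta_2|_*^2\right)}\,d\theta_2\,d\theta_1
\le\frac C{s(r-s+1)} .
$$
For the integral in $\theta_2$, we used that $|A\cap B|$ or $|B\setminus A|$ is
at least $s/2$. For the integral in $\theta_1$, we used
$|A\setminus B|\ge r-s$. By \eqref{Efr}, the same bound holds for
$\EE[X_A]\EE[X_B]$. For given lengths $r$ and $s$, only $O(nR)$ pairs fail to be
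separated. Their total contribution to $\var(W_n)$ is therefore
$O(nR\log^2n)=o(n^2)$.

\item \underline{Separated pairs}.
Set
$$
H(A,B):=\frac1{|A||B|-|A\cap B|^2}-\frac1{|A||B|}\ \ge0 .
$$
Proposition~\ref{key}, with $d=2$ and with $d=1$, gives
$$
\cov(X_A,X_B)=\frac{c^2}4H(A,B)
+O(n^{-1/9})\Big(H(A,B)+\frac1{|A||B|}\Big).
$$
The sum of $1/(|A||B|)$ over all pairs is $O(n^2\log^2n)$. The sum of $H(A,B)$
is given by Lemma~\ref{sumH} below, and is $O(n^2)$. So the errors add up to
$o(n^2)$.
\end{itemize}
We conclude that $4\var(W_n)\sim c^2(1+2J-\pi^2/6)n^2$, and the theorem follows.
\end{proof}

\begin{lem}\label{sumH}
The constant $1+2J-\pi^2/6$ is finite and positive. The sum of $H(A,B)$ over the
ordered separated pairs is equivalent to $(1+2J-\pi^2/6)n^2$.
\end{lem}

\begin{proof}
Four endpoints with successive gaps $u,v,w\ge R$ can be placed in
$\{0,\dots,n-1\}$ in $(n-u-v-w)_+$ ways. Each placement carries six ordered
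pairs. Two are disjoint, with $H=0$; two are nested, with $H=F_1$; and two are
interlaced, with $H=F_2-F_3\ge0$. Here
$$
F_1:=\frac1{(u+w)(u+v+w)},\quad F_2:=\frac1{uv+uw+vw},\quad
F_3:=\frac1{(u+v)(v+w)} .
$$
Each $F_p$ is homogeneous of degree $-2$ and nonincreasing in each variable.
Each is at most $F_2\le(uvw)^{-2/3}$, hence integrable on $[0,1]^3$. By
dominated convergence for the Riemann sums,
$$
\frac2{n^2}\sum_{u,v,w\ge R}(n-u-v-w)_+F_p\ \longrightarrow\
J_p:=2\int_{[0,1]^3}(1-u-v-w)_+F_p\,du\,dv\,dw .
$$
By definition, $J_2=2J$. The substitution $(u,v,w)=\rho\,(x,1-x-y,y)$ has
Jacobian $\rho^2$. It shows that $J_p$ is the integral of $F_p(x,1-x-y,y)$ over
the triangle $\{x,y>0,\ x+y<1\}$. Thus
$$
J_1=\iint\frac{dx\,dy}{x+y}=1,\qquad
J_3=\iint\frac{dx\,dy}{(1-x)(1-y)}=\int_0^1\frac{-\log x}{1-x}\,dx
=\frac{\pi^2}6 .
$$
The required constant is $J_1+J_2-J_3\ge1$.
\end{proof}

\section{Proof of Theorem \ref{flow}}\label{secflow}

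For $x\in\bar M$, let
$n_t(x):=\max\{m\ge0:\sum_{j=0}^{m-1}\tau(\bar T^jx)\le t\}$. To an initial
condition in $Q\times S^1$ we associate its \emph{last collision} $x\in\bar M$,
taken modulo $\ZZ^2$. For almost every initial condition and all $t\ge1$,
\begin{equation}\label{compare}
|\mathcal V_t-V_{n_t(x)}(x)|\le Ct .
\end{equation}
Indeed, a pencil of rays issued from a point remains divergent after reflections
on the obstacles (see \cite{CM}). For a fixed starting point, the $r$th
collision point is therefore a piecewise strictly monotone function of
$\varphi$. It follows that almost every trajectory has pairwise distinct
collision points, and almost surely no collision is tangential. On such a
trajectory, two flights share at most one point, and the self-intersections
correspond bijectively to the pairs of flights $(j,j')$ that meet and satisfy
$|j-j'|\ge2$. The pairs with $|j-j'|\le1$ contribute $O(t)$ to $V_{n_t}$. The
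two paths compared in \eqref{compare} differ by a bounded number of flights,
each belonging to $O(t)$ pairs. This proves \eqref{compare}.

\begin{coro}\label{density}
Let $h\in L^2(\bar\mu)$ be a probability density. Then
$$
\EE[hV_n]=cn\log n+O(n)\qquad\text{and}\qquad
\EE[hV_{n_t}]=(c/\bar\tau)\,t\log t+O(t).
$$
The second estimate also holds for the expectation of $\mathcal V_t$ under any
absolutely continuous initial law whose last collision has distribution
$h\bar\mu$.
\end{coro}

\begin{proof}
The first estimate follows from Theorems~\ref{mean} and~\ref{variance}, since
$|\EE[hV_n]-\EE[V_n]|\le\|h\|_2\sd(V_n)=O(n)$.

By (F1), $\tau$ is within $Ce^{-bk}$ of a function of depth $k$. Taking for $k$
a small multiple of $m$ in \eqref{mixing}, we get
$|\cov(\tau,\tau\circ\bar T^m)|\le Ce^{-bm}$. Hence
$\var(\sum_{j<n}\tau\circ\bar T^j)=O(n)$. Let
$n_\pm:=\lfloor t/\bar\tau\pm t^{2/3}\rfloor$. By Chebyshev's inequality, the
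event $\Omega_t:=\{n_t\notin[n_-,n_+]\}$ has measure $O(t^{-1/3})$. With
$N:=\lceil t/\min\tau\rceil$, the monotonicity of $(V_n)$ gives
$$
V_{n_-}-\one_{\Omega_t}V_N\le V_{n_t}\le V_{n_+}+\one_{\Omega_t}V_N .
$$
Now $\EE[hV_{n_\pm}]=(c/\bar\tau)\,t\log t+O(t)$ by the first estimate, and
$$
\EE[h\one_{\Omega_t}V_N]
\le\|h\|_2\big(\bar\mu(\Omega_t)^{1/2}\,\EE[V_N]+\sd(V_N)\big)=O(t).
$$
This proves the second estimate. The last assertion follows from
\eqref{compare}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flow}]
Modulo $\ZZ^2$, the flow with its uniform measure is the suspension of
$(\bar M,\bar\mu,\bar T)$ with roof $\tau$. The last collision thus has the
bounded density $h=\tau/\bar\tau$, and Corollary~\ref{density} applies.
\end{proof}

\section{Almost sure convergence}\label{secas}

\begin{proof}[Proof of Corollary \ref{as}]
We use the subsequence argument of Dvoretzky and Erd\H os \cite{DE}. Let
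$N_m:=\lceil\exp(m^{2/3})\rceil$. By Theorems~\ref{mean} and~\ref{variance},
$\var(V_{N_m})/\EE[V_{N_m}]^2=O(m^{-4/3})$, which is summable. Chebyshev's
inequality and the Borel--Cantelli lemma give $V_{N_m}/(N_m\log N_m)\to c$
almost surely. As $(V_n)$ is nondecreasing and $N_{m+1}/N_m\to1$, the whole
sequence $V_n/(n\log n)$ has the same limit.

By Birkhoff's theorem, $n_t/t\to1/\bar\tau$ almost surely, and so
$V_{n_t}/(t\log t)\to c/\bar\tau$ almost surely. The initial conditions whose
last collision lies in a given $\bar\mu$-null set form a Lebesgue null set.
The statement on $\mathcal V_t$ therefore follows from \eqref{compare}.
\end{proof}

\end{document}
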